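\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Hm}{\mathcal H}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Travel time differences]{Inverse problem of travel time differences with fourth order jets or finitely many receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete Riemannian manifold with smooth boundary is determined up to isometry by the fourth order Taylor polynomials of its travel time difference functions at the boundary points where the waves arrive first. No geometric condition is needed, and for every compact manifold order three is insufficient.

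We also study fixed receivers. In dimension $n\ge3$, any $n(n+3)/2$ prescribed boundary points suffice for a generic compact manifold, without convexity and without synchronized clocks.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Riemannian manifold $(M,g)$ with boundary as a model of the Earth, in which the distance $d$ is the travel time of a wave. An event that occurs at an interior point $p$ at time $s$ is first felt at $z\in\p M$ at time $s+d(p,z)$. Since $s$ is unknown, the measurable quantity is the \emph{travel time difference function}
\[
D_p(z,w)=d(p,z)-d(p,w),\qquad z,w\in\p M.
\]
De Hoop and Saksala \cite{dHS} proved that the unlabelled collection $\{D_p:p\in M^{int}\}$ determines a compact manifold whose boundary satisfies a visibility condition. Ivanov \cite{I2} removed this condition. Both results use the entire function $D_p$ of each source. Here we ask how little of it is needed.

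\medskip
We turn to the precise setting. The manifolds $(M,g)$ are smooth, connected and complete as metric spaces. They have dimension $n\ge2$ and non-empty smooth boundary, and $d$ is the infimum of the lengths of curves in $M$.

For $p\in M^{int}$ let $Z(p)$ be the set of closest boundary points, which we call the \emph{epicentres} of $p$. They are the minimum points of $D_p(\cdot,w)$, and almost every source has only one. If $z\in Z(p)$, then $D_p(\cdot,z)$ is smooth near $z$ (Lemma \ref{Le:smooth}). We record only its $k$-jet at $z$, that is, the point $z$ and the Taylor polynomial of order $k$:
\[
\J^k(p)=\{j^k_z\,D_p(\cdot,z):z\in Z(p)\}.
\]

\begin{definition}
Let $U_i\subset M_i^{int}$, $i=1,2$, be open. Their \emph{$k$-jet data coincide} if there is a diffeomorphism $\phi:\p M_1\to\p M_2$ such that
\[
\{\phi_*\J^k(p):p\in U_1\}=\{\J^k(q):q\in U_2\}.
\]
\end{definition}

Our first main theorem identifies the exact order that is needed.

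\begin{theorem}\label{th:jet}
\textup{(i)} If the $4$-jet data of $U_1\subset M_1^{int}$ and $U_2\subset M_2^{int}$ coincide, then there is a Riemannian isometry $\Psi:(U_1,g_1)\to(U_2,g_2)$. If $U_i=M_i^{int}$, then $\Psi$ extends to an isometry $M_1\to M_2$ that equals $\phi$ on $\p M_1$.

\textup{(ii)} For every compact $(M,g)$ there are metrics, arbitrarily close to $g$ in $C^\infty$, that have the same $3$-jet data of $M^{int}$ as $g$ but are not isometric to $g$.
\end{theorem}

Since $\J^4(p)$ can be read from $D_p$, part (i) contains the main theorem of \cite{dHS}. It also contains the theorems of \cite{I2} for interior sources and boundaries identified by a diffeomorphism. The jets of a source with several epicentres do have to be kept together. To see this, divide the flat $\mathbb T^2\times[-1,1]$ by $(x,s)\mapsto(\iota x,-s)$, where the free involution $\iota$ is either a translation or a glide reflection. The same individual jets occur in both quotients, but only the second quotient is orientable.

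\medskip
The epicentre moves with the source. Our second theorem concerns receivers $z_1,\dots,z_N\in\p M$ that stay fixed. Put
\[
\D:M\to\R^{N-1},\qquad \D(p)=(D_p(z_i,z_N))_{i=1}^{N-1}.
\]

\begin{definition}
The \emph{receiver data} of $(M_1,g_1,z_1,\dots,z_N)$ and $(M_2,g_2,z_1',\dots,z_N')$ \emph{coincide} if $\D_2(M_2^{int})=\D_1(M_1^{int})+b$ for some $b\in\R^{N-1}$.
\end{definition}

The vector $b$ represents unknown errors in the clocks of the receivers.

\begin{theorem}\label{th:finite}
Let $M_1$ be compact of dimension $n\ge3$, let $N=n(n+3)/2$, and let $z_1,\dots,z_N\in\p M_1$ be any distinct points. Let $\G$ be the space of all smooth metrics on $M_1$, or any one conformal class, with the $C^\infty$ topology. Every $g_1$ in a residual subset of $\G$ has the following property. If $(M_2,g_2,z'_1,\dots,z'_N)$ is any compact $n$-manifold with the same receiver data, then there is a Riemannian isometry $M_1\to M_2$ that takes $z_i$ to $z_i'$ for all $i$.
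\end{theorem}

Thus nine stations determine a generic isotropic wave speed in a bounded smooth domain of $\R^3$, up to isometry. This includes the parts of the domain from which every first arrival has crept along the boundary. The conclusion fails for $n=2$ on an open set of metrics, and it fails for special metrics in every dimension (Proposition \ref{pr:example}). Unlike the order in Theorem \ref{th:jet}, the number $N$ is not claimed to be optimal. It is the number of points that determine a quadric in $\R^n$, and so it is the limit of our method.

\subsection*{Background}

\subsubsection*{Related geometric inverse problems}
If the origin times are known, the data are the boundary distance functions, and these determine the manifold \cite{KKL}. The reconstruction in \cite{KKL} recovers the metric from an open piece of the unit cosphere, and we use refinements of this idea. Distance differences were introduced for closed manifolds by Lassas and Saksala \cite{LS}. Ivanov \cite{I1,I2} treated complete manifolds and open sets of sources. From him we take the strategy of differentiating the correspondence between sources almost everywhere.

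Pavlechko and Saksala \cite{PS} proved uniqueness from travel times, with known origin times, on an open part of a strictly convex boundary. They also describe a horseshoe-shaped surface on which partial data do not separate the sources. Proposition \ref{pr:example} is a variant of that example. Boundary Hessians of distance functions have recently been used by Yi \cite{Yi} to characterize isometries of simple manifolds.

\subsubsection*{Microseismicity}
The second order term of a travel time curve at its apex is the input of the formula of Dix \cite{Dix}. Higher order terms were considered for layered media by Taner and Koehler \cite{TK}, and a Riemannian version of the problem of Dix is studied in \cite{dHHILU}. These works use absolute travel times. Theorem \ref{th:jet} shows that exactly two more derivatives compensate for unknown origin times. Clock errors such as $b$ are the station terms that the double difference method \cite{WE} eliminates.

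\section{Proof of the first main theorem}

\subsection{Outline of the proof}
The Hessian at the epicentre decreases strictly with the depth of the source. Hence the $2$-jets already give a homeomorphism $\Psi$, which is smooth off the cut locus of the boundary. The $4$-jets force two ellipsoids in each cotangent space to have contact of fourth order, and so to be equal. We identify the boundaries by $\phi$, and we omit indices in statements about a single manifold.

\subsection{Topology}
Let $r=d(\cdot,\p M)$, let $\gamma_z$ be the inward unit normal geodesic from $z\in\p M$, and let $\tau(z)=\sup\{t:r(\gamma_z(t))=t\}$. The function $\tau:\p M\to(0,\infty]$ is continuous. Put
\[
X=\{(t,z)\in(0,\infty)\times\p M:t\le\tau(z)\}.
\]
Then $z\in Z(p)$ if and only if $p=\gamma_z(t)$ with $(t,z)\in X$. The cut locus $\sigma=\{\gamma_z(\tau(z)):\tau(z)<\infty\}$ is closed, and the pairs $(t,z)$ with $t<\tau(z)$ are smooth coordinates on $M^{int}\setminus\sigma$.

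The normal segment from an epicentre to its source is the only shortest path between them, and its ends are not conjugate. This gives the following known fact; see \cite[Lemmas 2.13--2.15]{KKL} and the proof of \cite[Lemma 3.3]{I2}.

\begin{lemma}\label{Le:smooth}
Let $p\in M^{int}$ and $z\in Z(p)$. Near $(p,z)$ in $M\times\p M$ the function $d$ is smooth and is realized by the geodesics close to the normal segment. The map $y\mapsto d_p\,d(p,y)$ is a diffeomorphism from a neighborhood of $z$ in $\p M$ onto an open subset of the unit cosphere at $p$.
\end{lemma}

Let $H(t,z)$ be the Hessian of $d(\gamma_z(t),\cdot)|_{\p M}$ at its critical point $z$. By Lemma \ref{Le:smooth} it is defined and smooth on a neighborhood of $X$. The monotonicity in the next lemma is classical; compare \cite[Lemma 3.2]{Yi}.

\begin{lemma}\label{Le:H}
The form $\p_tH$ is negative definite, and $H$ is a topological embedding of $X$ into the bundle of quadratic forms on $T\p M$.
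\end{lemma}
\begin{proof}
Let $y(s)$ be a curve in $\p M$ with $y(0)=z$ and $\dot y(0)=v\ne0$. Put $\xi(s)=d_p\,d(p,y(s))$ at $p=\gamma_z(t)$. These are unit covectors, and $\xi(0)$ is dual to $\dot\gamma_z(t)$. By Lemma \ref{Le:smooth},
\[
\p_tH(v,v)=\langle\xi''(0),\xi(0)\rangle=-|\xi'(0)|^2<0.
\]
So $H$ is injective on $X$. Suppose that $H(t_j,z_j)\to H(t,z)$, with all points in $X$. Then $z_j\to z$. For small $\epsilon>0$ and large $j$ we have $\tau(z_j)>t-\epsilon$ and
$H(t-\epsilon,z_j)>H(t_j,z_j)>H(t+\epsilon,z_j)$. Monotonicity gives $|t_j-t|<\epsilon$.
\end{proof}

Assume now that the $4$-jet data coincide. By Lemma \ref{Le:H}, any element of $\J^4(p)$ determines $p$. Thus the equation $\J^4_2(\Psi(p))=\J^4_1(p)$ defines a bijection $\Psi:U_1\to U_2$. Let $X_i'=\{(t,z)\in X_i:\gamma^i_z(t)\in U_i\}$. Then
\begin{equation}\label{eq:T}
\Psi(\gamma_z^1(t))=\gamma_z^2(T),\qquad H_2(T,z)=H_1(t,z),\qquad T=T(t,z),
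\end{equation}
where $(t,z)\mapsto(T,z)$ is a homeomorphism $X_1'\to X_2'$ and $T$ increases with $t$.

\begin{proposition}
The map $\Psi$ is a homeomorphism.
\end{proposition}
\begin{proof}
Let $p_j\to p$ in $U_1$ and $z_j\in Z(p_j)$. Every subsequence has a further subsequence along which $z_j\to z\in Z(p)$. Along it $\Psi(p_j)\to\Psi(p)$ by \eqref{eq:T}. The same argument applies to $\Psi^{-1}$.
\end{proof}

\subsection{Smooth structure}

\begin{proposition}
The map $\Psi$ is a diffeomorphism of $U_1\setminus\sigma_1$ onto $U_2\setminus\sigma_2$.
\end{proposition}
\begin{proof}
A point $(t,z)\in X_i'$ satisfies $t<\tau_i(z)$ exactly when it is a limit of points $(t',z)\in X_i'$ with $t'>t$. Hence the two sets correspond. Evaluate the second equation of \eqref{eq:T} on a local non-vanishing vector field of $\p M$. Since $\p_TH_2<0$, the implicit function theorem shows that $T$ is smooth. By symmetry the inverse is smooth too.
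\end{proof}

\subsection{Riemannian structure}

\begin{lemma}\label{Le:linear}
Let $B$ be a linear map between Euclidean spaces of the same dimension, and suppose that $|B\xi+\eta|=1$ for all unit vectors $\xi$. Then either $B=0$, or $B$ is an isometry and $\eta=0$.
\end{lemma}
\begin{proof}
Comparing $\xi$ with $-\xi$ gives $\langle B\xi,\eta\rangle=0$ and $|B\xi|^2=1-|\eta|^2$. If this constant is positive, then $B$ is onto, so $\eta=0$.
\end{proof}

\begin{proposition}\label{pr:iso}
On $U_1\setminus\sigma_1$ we have $\Psi^*g_2=g_1$.
\end{proposition}
\begin{proof}
Put $\tilde g=\Psi^*g_2$. Write $p=(t,x)$ in the boundary normal coordinates of $g_1$, and let $y\in\p M$ be close to $x$ in a boundary chart. The functions
\[
u(p,y)=d_1(p,y),\qquad w(p,y)=d_2(\Psi(p),y),\qquad c(p)=T(t,x)-t
\]
are smooth. Equality of the $4$-jets means that
\[
R:=w-u-c=\sum_{|\alpha|=5}R_\alpha(t,x,y)(y-x)^\alpha
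\]
with smooth $R_\alpha$. Therefore $d_pR=O(|y-x|^4)$, while $\p_tR=O(|y-x|^5)$.

For $y=x$, the $\tilde g$-gradient of $w(\cdot,y)$ at $p$ is tangent to the normal geodesic of $\tilde g$. By \eqref{eq:T} it is a multiple of $\p_t$. It follows that $\langle d_pw,d_pR\rangle_{\tilde g}=O(|y-x|^5)$. As $|d_pw|_{\tilde g}=1$, we obtain
\[
|d_pu+dc|^2_{\tilde g}=|d_pw-d_pR|^2_{\tilde g}=1+O(|y-x|^5).
\]

Fix $p$, and consider the quadratic polynomial $Q(\xi)=|\xi+dc|_{\tilde g}^2-1$ on $T_p^*M_1$. By Lemma \ref{Le:smooth}, its restriction to the unit sphere of $g_1$ has a zero of order at least five at $\xi_0=d_pu(p,x)$. On a great circle through $\xi_0$ it is a trigonometric polynomial of degree at most two. Unless it vanishes identically, such a polynomial has at most four zeros, counted with multiplicity. So $Q$ vanishes on the whole sphere. Lemma \ref{Le:linear}, applied to the identity map between the two norms, gives $\tilde g=g_1$ at $p$.
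\end{proof}

\begin{proof}[Proof of Theorem \ref{th:jet}(i)]
The cut locus is countably $(n-1)$-rectifiable \cite{MM}. Indeed, it consists of points where the semiconcave function $r$ is not differentiable and of focal points. The focal parameters lie in countably many hypersurfaces, because the Jacobian of $(t,z)\mapsto\gamma_z(t)$ vanishes only to finite order in $t$.

Thus, in a chart, almost every segment of a given direction meets $\sigma_1$ in a countable closed set. Along such a segment $\Psi$ is continuous, and by Proposition \ref{pr:iso} it preserves length off this set. So the distance between the images of the endpoints is at most the length of the segment. By continuity this holds for all segments, and $\Psi$ is locally $1$-Lipschitz. The same is true of $\Psi^{-1}$. By the Myers--Steenrod theorem, $\Psi$ is a Riemannian isometry.

If $U_i=M_i^{int}$, then $\Psi$ extends to an isometry of the metric completions $M_i$. The extension preserves the distance to the boundary, so $T=t$. In boundary normal coordinates it is $(t,z)\mapsto(t,\phi(z))$, which is smooth up to the boundary.
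\end{proof}

\subsection{Optimality of the order}

\begin{proof}[Proof of Theorem \ref{th:jet}(ii)]
Let $0<\epsilon<\min\tau$, and write $g=dt^2+h_t$ in the collar $0\le t\le\epsilon$. Choose a non-zero $\beta\in C_c^\infty(0,\epsilon)$ with integral zero, put $a=1+\lambda\beta$ for small $\lambda$, and define
\[
\tilde g=a(t)^2dt^2+a(t)h_t
\]
in the collar and $\tilde g=g$ elsewhere. The $\tilde g$-distance to the boundary is $\int_0^ra\,dt$, and it is realized by the same curves as for $g$. So the sets $Z(p)$ do not change.

Let $z\in Z(p)$ and $t_0=\min(r(p),\epsilon)$. Consider the geodesics from $p$ close to the normal segment, and use $t\in[0,t_0]$ as their parameter in the collar. Their tangential position and momentum $(x,\xi)\in T^*\p M$ solve Hamilton's equations for
\[
a\sqrt{1-a^{-1}|\xi|^2_{h_t}}=a(t)-\tfrac12|\xi|_{h_t}^2+O(|\xi|^4).
\]
Up to $O(|\xi|^3)$, the Hamiltonian vector field does not depend on $a$.

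At $t=t_0$ the states $(x,\xi)$ form the same $(n-1)$-dimensional family for both metrics. It is the fibre over $z$ if $r(p)\le\epsilon$, and otherwise it is produced outside the collar. Parametrize it smoothly by $\eta\in\R^{n-1}$, with $\eta=0$ for the normal segment. Then $\xi=O(|\eta|)$ throughout the collar, and the two families at $t=0$ differ by $O(|\eta|^3)$. By Lemma \ref{Le:smooth} and the first variation formula, these families are the graphs of the differentials of the two functions $D_p(\cdot,z)$, and $\eta\mapsto x$ is a local diffeomorphism. So the differentials differ by $O(|y-z|^3)$, and the $3$-jets agree.

Finally, the volume of the collar is $\int_0^\epsilon a^{(n+1)/2}\operatorname{vol}(\p M,h_t)\,dt$. This is strictly convex in $\lambda$, so it differs from its value at $\lambda=0$ for arbitrarily small $\lambda$.
\end{proof}

\section{Proof of the second main theorem}

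\subsection{Outline of the proof}
In this section all manifolds are compact, and $\Hm^k$ is the Hausdorff measure. For $p\in M^{int}$, let $V_i(p)$ be the compact set of initial velocities of the unit speed shortest paths from $p$ to $z_i$. For $1\le k\le n$, let $E_k$ be the set of those $p\in M^{int}$ for which there is a polynomial $Q$ on $T_pM$ such that
\begin{equation}\label{eq:Q}
\begin{gathered}
\deg Q\le2,\quad Q\text{ depends on at most $k$ linear coordinates},\\
Q\text{ has a zero in each }V_i(p)\text{ but does not vanish on the whole unit sphere}.
\end{gathered}
\end{equation}

\begin{definition}
The receivers \emph{resolve} $(M,g)$ if
\begin{itemize}
\item[(R1)] $\D$ is injective on $M$;
\item[(R2)] $E_1=\emptyset$, and $\Hm^k(E_k)=0$ for $2\le k\le n$;
\item[(R3)] almost every $p\in M$ is joined to $z_1$ by only one shortest path.
\end{itemize}
\end{definition}

Theorem \ref{th:finite} is the combination of the next two statements.

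\begin{proposition}\label{pr:unique}
If the receivers resolve $(M_1,g_1)$, then the conclusion of Theorem \ref{th:finite} holds for $g_1$.
\end{proposition}

\begin{proposition}\label{pr:generic}
If $n\ge3$ and $N=n(n+3)/2$, then any $N$ distinct receivers resolve all metrics in a residual subset of $\G$.
\end{proposition}

The difficulty in both is that shortest paths can branch at the boundary. For the first, we show that the correspondence between the sources is infinitesimally isometric, and then that it is injective. For the second, we show that each branching imposes $n-2$ conditions on the metric.

\subsection{Shortest paths}
By \cite{AA,ABB}, a locally shortest path $\gamma$ of constant speed is $C^1$ with Lipschitz velocity. For almost every $t$ it satisfies
\begin{equation}\label{eq:ode}
\nabla_{\dot\gamma}\dot\gamma=-\mathbf 1_{\{\gamma(t)\in\p M\}}\,\Hess r(\dot\gamma,\dot\gamma)\,\grad r,
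\end{equation}
and $\Hess r(\dot\gamma,\dot\gamma)\ge0$ for almost every $t$ with $\gamma(t)\in\p M$. In particular, uniformly convergent shortest paths converge in $C^1$, also when the metrics vary and converge smoothly.

Near $p\in M^{int}$, the function $u_i=d(\cdot,z_i)$ is the minimum of the smooth functions $d(\cdot,y)+u_i(y)$, with $y$ on a small sphere around $p$. Hence it is locally semiconcave, and
\begin{equation}\label{eq:var}
u_i(\exp_pv)=u_i(p)-\max_{\xi\in V_i(p)}\langle\xi,v\rangle+o(|v|).
\end{equation}

The next lemma is a quantitative form of the two-point and Cauchy uniqueness properties studied in \cite{ABB}.

\begin{lemma}\label{Le:short}
There is $\delta>0$, locally uniform in $g$, with the following property. Let $\gamma,\tilde\gamma:[0,1]\to M$ be locally shortest paths of constant speeds at most $\delta$ that start within distance $\delta$ of each other. In local coordinates, $\Delta=\tilde\gamma-\gamma$ satisfies
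\begin{align}
\max|\Delta|&\le C(|\Delta(0)|+|\Delta(1)|),\label{eq:bvp}\\
\max|\Delta|&\le C\big(|\Delta(0)|+|\dot\Delta(0)|+|r(\tilde\gamma(1))-r(\gamma(1))|\big).\label{eq:fan}
\end{align}
\end{lemma}
\begin{proof}
This is standard if neither path meets $\p M$. Otherwise we use boundary normal coordinates $(x,r)$, in which $g=dr^2+h$. Put $\xi=h\dot x=O(\delta)$. By \eqref{eq:ode},
\[
\dot x=h^{-1}\xi,\qquad\dot\xi=-\tfrac12\p_xh^{-1}(\xi,\xi),\qquad\ddot r\le\kappa:=-\tfrac12\p_rh^{-1}(\xi,\xi),
\]
with equality in the last relation where $r>0$. We use $\Delta$ also for the differences of these quantities, and put $S=\max(|\Delta x|+|\Delta\xi|+|\Delta r|)$. Then
\[
|\Delta\dot\xi|+|\Delta\kappa|\le C\delta S,\qquad|\Delta\dot x-h^{-1}(\gamma(0))\Delta\xi(0)|\le C\delta S.
\]
Where $\Delta r>0$, the path $\tilde\gamma$ is in the interior, so $\Delta\ddot r\ge\Delta\kappa\ge-C\delta S$. The symmetric statement holds where $\Delta r<0$. Hence $|\Delta r|\le|\Delta r(0)|+|\Delta r(1)|+C\delta S$. Altogether
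\begin{align*}
S&\le C(|\Delta(0)|+|\Delta\xi(0)|+|\Delta r(1)|)+C\delta S,\\
|\Delta\xi(0)|&\le C(|\Delta x(0)|+|\Delta x(1)|)+C\delta S.
\end{align*}
Both estimates follow when $\delta$ is small.
\end{proof}

\subsection{Riemannian structure}
We begin the proof of Proposition \ref{pr:unique}. Write $u_i=d_1(\cdot,z_i)$ and $w_i=d_2(\cdot,z_i')$. By (R1) and compactness,
\[
\psi=\D_1^{-1}\circ(\D_2-b):M_2\to M_1
\]
is a continuous surjection with $\psi(M_2^{int})=M_1^{int}$. With $b_N=0$ and $c=w_N-u_N\circ\psi$ we have
\begin{equation}\label{eq:wu}
w_i=u_i\circ\psi+c+b_i,\qquad i=1,\dots,N.
\end{equation}

Call a map \emph{pointwise Lipschitz} if its difference quotients at each fixed point have a finite upper limit. Such a map is differentiable almost everywhere, and its domain is a countable union of sets on which it is Lipschitz \cite[3.1.8--3.1.9]{Fe}. If also its differential has norm at most one almost everywhere, then it is locally $1$-Lipschitz. This follows by restricting to almost every line, since a real function with finite Dini derivatives everywhere and with bounded derivative almost everywhere is Lipschitz.

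\begin{lemma}\label{Le:dpsi}
The map $\psi$ is $1$-Lipschitz, $d\psi$ is a linear isometry almost everywhere, and $w_i=u_i\circ\psi$ for all $i$. Moreover,
\begin{equation}\label{eq:lower}
\liminf_{a'\to a}\frac{d_1(\psi(a),\psi(a'))}{d_2(a,a')}>0\qquad\text{for every }a\in M_2^{int}.
\end{equation}
\end{lemma}
\begin{proof}
Since $E_1=\emptyset$, no affine hyperplane meets all the sets $V_i(p)$. By compactness and \eqref{eq:var}, the directional derivatives of $\D_1$ satisfy
\begin{equation}\label{eq:kappa}
|\D_1'(p;v)|\ge\kappa|v|,
\end{equation}
with $\kappa>0$ locally uniform in $p\in M_1^{int}$. As $\D_1\circ\psi=\D_2-b$ is Lipschitz, $\psi$ and $c$ are pointwise Lipschitz on $M_2^{int}$.

Let both be differentiable at $a$, and put $A=d\psi_a$ and $\eta=-\grad c(a)$. By \eqref{eq:var} and \eqref{eq:wu}, the compact sets $V_i(a)$ and $A^*V_i(\psi(a))+\eta$ have the same convex hull. An extreme point of the hull lies in both sets. So $Q(\xi)=|A^*\xi+\eta|^2-1$ has a zero in every $V_i(\psi(a))$. If $A$ has rank $k\ge1$, then $Q$ depends on $k$ linear coordinates.

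Apply the coarea formula to the compositions of $\psi$ with coordinate projections onto $\R^k$. By (R2), it shows that $\psi(a)\notin E_k$ for almost every $a$ at which the rank is $k$. At these points $Q$ vanishes on the unit sphere. By Lemma \ref{Le:linear}, almost everywhere either $d\psi=0$, or $d\psi$ is an isometry and $dc=0$. In particular $\psi$ is $1$-Lipschitz.

We show that $Y=\{d\psi=0\}$ is a null set. Work in a chart around an arbitrary $a\in M_2^{int}$, and put $F=\D_2$. By \eqref{eq:kappa}, after changing $\kappa$, almost everywhere near $a$ we have $dF=0$ on $Y$ and $|dF(v)|\ge\kappa|v|$ for all $v$ off $Y$.

The components of $F$ are differences of concave functions. So, as $t\downarrow0$, the maps $(F(a+tv)-F(a))/t$ converge locally uniformly to a positively homogeneous map $F_0$. Along any sequence $t\downarrow 0$ their differentials converge almost everywhere. Euler's identity $F_0(v)=dF_0|_v(v)$ now gives
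\[
|F_0(v)|/|v|\in\{0\}\cup[\kappa,\infty)
\]
for almost every $v$, and by continuity for every $v\ne0$. The sphere is connected, so there are two cases. Either $F_0=0$, and then $Y$ has density $1$ at $a$. Or $|F_0(v)|\ge\kappa|v|$ for all $v$, and then $Y$ has density $0$ at $a$.

A set that has density $0$ or $1$ at every point of a connected manifold is null or has null complement. Indeed, otherwise we could slide a small coordinate cube until the set fills exactly half of it. Sliding again gives a subcube of half the size with the same property. Repeating this, we find nested cubes that shrink to a point where the density is neither $0$ nor $1$.

As $\psi$ is not constant, $Y$ is null. So the second case holds at every point, which implies \eqref{eq:lower} because $\D_1$ is Lipschitz. Also $c$ is constant. Taking minima in \eqref{eq:wu} gives $c+b_i=0$.
\end{proof}

It follows that $\psi$ maps unit speed shortest paths ending at $z_1'$ to unit speed shortest paths ending at $z_1$.

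\subsection{Injectivity}
We first show that $M_2$ cannot contain an obstacle that bends these paths and is absent from $M_1$.

\begin{lemma}\label{Le:noacc}
Let $\alpha$ be a unit speed shortest path in $M_2$ ending at $z_1'$. Then $\nabla_{\dot\alpha}\dot\alpha=0$ for almost every $t$ with $\psi(\alpha(t))\in M_1^{int}$.
\end{lemma}
\begin{proof}
Suppose not. By \eqref{eq:ode} there is a density point of $\{t:\alpha(t)\in\p M_2\}$, say $t=0$, at which $\psi(\alpha(0))\in M_1^{int}$ and $\Hess r(\dot\alpha,\dot\alpha)>0$. Along a unit speed shortest path with velocity close to $\dot\alpha(0)$, the function $r$ is convex, and $\ddot r\ge k_0>0$ where $r>0$. Therefore $\alpha$ lies in $\p M_2$ on some interval $[-s_0,s_0]$. We take $s_0$ so small that this convexity holds for all the path segments below, and that their images under $\psi$ lie in a small convex ball in $M_1^{int}$.

Consider any shortest path to $z_1'$ that agrees with $\alpha$ on $[-s_0,0]$. It follows the boundary geodesic $\alpha$ up to a time $\rho\in[0,s_0]$, and it is an interior geodesic on $(\rho,s_0]$. So at time $s_0$ it is at
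\[
y(\rho)=\exp\big((s_0-\rho)\dot\alpha(\rho)\big).
\]
Geodesics do not branch in $M_1^{int}$, so $\psi(y(\rho))=\psi(\alpha(s_0))$. The curve $y$ is continuous, it lies in the interior for $\rho<s_0$, and it ends on the boundary. By \eqref{eq:lower}, $\psi$ is not constant on it. Hence some interval $[t_1,t_1+2s]\subset(0,s_0)$ contains none of the values $\rho$ that occur. This means that every shortest path from $\alpha(t_1)$ to $z_1'$ follows $\alpha$ for time $2s$.

Let $O$ be a small neighborhood of $\alpha(t_1)$, and let $\beta$ be any shortest path from a point of $O$ to $z'_1$. On $[0,2s]$ it is $C^1$-close to $\alpha(t_1+\cdot)$. If $r(\beta(s))>0$, then by convexity $r\circ\beta>0$ on $[0,s]$ or on $[s,2s]$. There $\ddot r\ge k_0$, which is impossible when $r\circ\beta$ is uniformly small. So $\beta(s)\in\p M_2$. The set $K$ of all the points $\psi(\beta(s))$ is therefore contained in the null set $\psi(\p M_2)$.

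At $x=\psi(\beta(s))$ the function $u_1$ is touched from below and from above by
\[
u_1(\psi(\beta(0)))-d_1(\psi(\beta(0)),\cdot)\quad\text{and}\quad u_1(\psi(\beta(2s)))+d_1(\cdot,\psi(\beta(2s))).
\]
These functions have uniformly bounded second derivatives on a ball of fixed radius around $x$. So $\grad u_1$ exists and is Lipschitz on $K$. Since $\psi(\beta(0))=\exp_x(s\grad u_1(x))$, the set $\psi(O)$ is a Lipschitz image of $K$, and is null. This contradicts the area formula, as $\psi$ has Jacobian $1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:unique}]
Let $p\in M_1$ be a point to which there is only one shortest path $\gamma$ from $z_1$. Let $\alpha_1,\alpha_2$ be shortest paths from $z_1'$ to two points of $\psi^{-1}(p)$. Then $\psi\circ\alpha_1=\psi\circ\alpha_2=\gamma$.

The map $\psi$ takes the closed ball of radius $t$ around $z_1'$ onto the corresponding ball around $z_1$. Rescale by $1/t$, and let $t\to0$ along a subsequence. The limit is a $1$-Lipschitz surjection between Euclidean unit half-balls, and hence an isometry \cite[Theorem 1.6.15]{BBI}. It takes both $\dot\alpha_1(0)$ and $\dot\alpha_2(0)$ to $\dot\gamma(0)$, so these two vectors are equal.

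If $\gamma(t)\in\p M_1$, then $\alpha_j(t)\in\p M_2$. By \eqref{eq:ode} and Lemma \ref{Le:noacc}, both paths therefore solve
\[
\nabla_{\dot\alpha}\dot\alpha=-\mathbf 1_{\{\gamma(t)\in\p M_1\}}\Hess r(\dot\alpha,\dot\alpha)\grad r,
\]
where $r$ is modified away from $\p M_2$ so as to be smooth. This equation is measurable in $t$ and smooth in $(\alpha,\dot\alpha)$. Gronwall's inequality gives $\alpha_1=\alpha_2$.

By (R3), almost every point thus has a single preimage, and $\psi$ preserves volume by the area formula. If two interior points had the same image, two disjoint balls of small radius $t$ would be mapped into one ball of radius $t$. This is impossible. So $\psi:M_2^{int}\to M_1^{int}$ is a continuous bijection, and a homeomorphism by invariance of domain.

Its inverse is pointwise Lipschitz by \eqref{eq:lower} and has an isometric differential almost everywhere, so it is $1$-Lipschitz. Thus $\psi$ preserves distances, and it is smooth in the interior by the Myers--Steenrod theorem. In boundary normal coordinates it has the form $(t,z)\mapsto(t,f(z))$, so it is smooth up to the boundary. Finally, $w_i=u_i\circ\psi$ gives $\psi(z_i')=z_i$.
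\end{proof}

\subsection{Generic metrics}
We now prove Proposition \ref{pr:generic}, and write $M=M_1$. All our perturbations are conformal. We use the following observation twice. Suppose that the sets $E(g)\subset M$ have a closed graph in $\G\times M$, and let $\nu\ge0$. Then the Hausdorff content of $E(g)$ is upper semicontinuous in $g$. So $\{g:\Hm^\nu(E(g))=0\}$ is a $G_\delta$ set, and it is residual as soon as it is dense.

The first lemma uses a concavity argument in the spirit of Ma\~n\'e \cite{Ma}.

\begin{lemma}
Condition \textup{(R3)} holds on a residual subset of $\G$.
\end{lemma}
\begin{proof}
Fix a background metric and $\epsilon>0$. Let $E(g)$ be the set of points joined to $z_1$ by two shortest paths at Hausdorff distance at least $\epsilon$. Its graph is closed. Take a finite partition of unity $(f_j)$ with supports of diameter less than $\epsilon$, and put $g_\theta=(1+\sum\theta_jf_j)^2g$. The length of each curve is affine in $\theta$, so $d_{g_\theta}(p,z_1)$ is concave in $\theta$. Where it is differentiable, all shortest paths give the same values to the integrals $\int f_j\,ds_g$, and hence $p\notin E(g_\theta)$. By Fubini's theorem, $E(g_\theta)$ is null for almost every small $\theta$. Now let $\epsilon$ run through a sequence tending to zero.
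\end{proof}

The second lemma is a local perturbation statement of the kind used in bumpy metric theorems \cite{An}. A velocity is understood to include its base point.

\begin{lemma}\label{Le:lens}
Let $S$ be $M^{int}$ or $\p M$, and let $\gamma:[0,\ell_0]\to S$ be an embedded unit speed geodesic of $(S,g_0)$. There are functions $f_\theta\in C^\infty(M)$, linear in $\theta\in\R^{2\dim S-1}$ and supported in any given small neighborhood of the midpoint of $\gamma$, with the following property. Fix $g$ close to $g_0$. Among the unit speed geodesic segments of $(S,e^{2f_\theta}g)$ close to $\gamma$, with $\theta$ small, the parameter $\theta$ is a Lipschitz function of the initial velocity, the final velocity and the length.
\end{lemma}
\begin{proof}
Keep the initial velocity and the length fixed, and differentiate the geodesic of $e^{2\lambda f}g_0$ at $\lambda=0$. The variation field $j\dot\gamma+J$, with $J\perp\dot\gamma$, has zero initial data and satisfies
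\[
j'=-f\circ\gamma,\qquad J''+R(J,\dot\gamma)\dot\gamma=(\grad_Sf)^\perp.
\]
Near the midpoint we may prescribe $f\circ\gamma$ and $(\grad_Sf)^\perp$ independently. The first choice makes $j(\ell_0)$ arbitrary. The second lets us obtain $J=\chi J_0$, where $J_0$ is any normal Jacobi field and $\chi$ rises from $0$ to $1$ near the midpoint. So $(j,J,J')(\ell_0)$ can be any tangent vector of the unit sphere bundle of $S$, which has dimension $2\dim S-1$. Choose functions $f$ that produce a basis, and apply the inverse function theorem with parameters.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:generic}]
It remains to obtain (R1) and (R2).

\smallskip
\emph{Step 1: exceptional configurations.}
A \emph{configuration of type $k$}, $0\le k\le n$, consists of a metric $g$, a \emph{root} $p$, unit speed shortest paths $\gamma_i$ from $p$ to the points $z_i$, and one more object:
\begin{itemize}
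\item for $k=0$, a pair $(q,c)$ with $q\in M\setminus\{p\}$ and $c\ge0$, such that $d(p,z_i)=d(q,z_i)+c$ for all $i$;
\item for $k\ge1$, where we require $p\in M^{int}$, a polynomial $Q$ as in \eqref{eq:Q} with $Q(\dot\gamma_i(0))=0$ for all $i$.
\end{itemize}
The root is never a receiver. For $k\ge1$ the roots form the set $E_k$. Let $E_0$ be the set of roots of type $0$, so that (R1) means $E_0=\emptyset$.

The pair $(q,c)$ has $\mu_0=n+1$ parameters. The zero set of $Q$ on the sphere belongs to a semialgebraic family with $\mu_k$ parameters, where
\[
\mu_k=k(n-k)+\tfrac12k(k+3)\quad(1\le k<n),\qquad\mu_n=\tfrac12n(n+3)-1.
\]
Here we count $Q$ up to scale, and for $k=n$ also modulo $|\xi|^2-1$. Put $e_k=n+\mu_k-N$. Then
\[
e_0=e_1=2n+1-N<0,\qquad e_k=n-\tfrac12(n-k)(n-k+3)<k\ \ (2\le k<n),\qquad e_n=n-1.
\]
Fix $k$, and let $\nu=0$ if $k\le1$ and $\nu=k$ otherwise. Thus $\nu>e_k$, and we must show that $\Hm^\nu(E_k)=0$ for a residual set of metrics.

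For $i=2,\dots,N$ in turn, replace the part of $\gamma_i$ before its last point in $\gamma_1\cup\dots\cup\gamma_{i-1}$ by the corresponding part of an earlier path. This creates no new initial velocity. So every root is the root of a configuration whose paths form a tree, in the sense that two paths never meet again after they separate. The vertices of the tree are the root, the branch points and the receivers.

\smallskip
\emph{Step 2: localization.}
Fix such a tree configuration, with metric $g_0$. Every arc of the tree has a subarc that lies in $M^{int}$ or in $\p M$. Hence we can choose disjoint short closed arcs in the open edges, called \emph{windows} and numbered $j=1,\dots,L$, as follows.
\begin{itemize}
\item Window $j$ lies in $S_j\in\{M^{int},\p M\}$. It is traversed by the paths $\gamma_i$, $i\in A_j$, during a time interval $I_j$ with rational endpoints.
\item Every edge contains a window. The windows, and the gaps between them along each path, are shorter than $\delta/4$, with $\delta$ from Lemma \ref{Le:short}.
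\item The first windows on the $m$ edges leaving $p$, the \emph{root windows}, lie in a small ball around $p$. If $k\ge1$, this ball lies in $M^{int}$. If $k=0$, its radius is $d(p,q)/3$.
\end{itemize}
The list $(I_j,A_j,S_j)_j$ is the \emph{pattern}. There are countably many patterns. An arbitrary configuration \emph{fits} the pattern if, for each $j$, the paths $\gamma_i$, $i\in A_j$, coincide on $I_j$ and lie there in the closure of $S_j$. This condition is closed under uniform convergence of the paths, which we extend as constants after their ends.

Let $\mathcal N$ be a small closed neighborhood of our configuration among those that fit its pattern. Let $E(g)$ be the set of roots of the members of $\mathcal N$ with metric $g$. By compactness of shortest paths, $E$ has a closed graph. The spaces of configurations are separable and metrizable, so countably many such sets $\mathcal N$ cover all tree configurations. It therefore suffices to show that $\Hm^\nu(E(g))=0$ for a dense set of metrics.

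Apply Lemma \ref{Le:lens} to the middle third of each window. We take the supports to be disjoint and to meet the tree only inside these thirds. For $g$ close to $g_0$ put
\[
g_\theta=\exp\Big(2\sum_jf^j_{\theta_j}\Big)g,\qquad\theta_j\in\R^{2n_j-1},\qquad n_j=\dim S_j.
\]
We fix $g$ and prove that $\Hm^\nu(E(g_\theta))=0$ for almost every small $\theta$.

\smallskip
\emph{Step 3: coordinates.}
Take a member of $\mathcal N$ with metric $g_\theta$. On its $j$th window mark an \emph{entry point} $y_j^-$ and an \emph{exit point} $y_j^+$, anywhere close to the two ends of the middle third. Let $\ell_j$ be the $g_\theta$-length of the path between them, and put
\[
x=\big(p,(y_j^-,y_j^+,\ell_j)_{j=1}^L\big).
\]
Since $y_j^\pm\in S_j$, we may regard $x$ as a point of $\R^{n+\Lambda}$, where $\Lambda=\sum_j(2n_j+1)$.

A \emph{leg} is a part of some $\gamma_i$ that runs from the root or an exit point to the next entry point, or to $z_i$ if there is none. If $\mathcal N$ is small, the legs avoid all the supports. They are then locally shortest for the fixed metric $g$, and shorter than $\delta$. By \eqref{eq:bvp}, each leg depends on its endpoints in a Lipschitz way, in the uniform norm. Every leg has a marked end, and near a marked end it solves the geodesic equation of $S_j$ for a definite time. Consequently its velocity at that end, and its length, are Lipschitz functions of its endpoints as well. By Lemma \ref{Le:lens}, $\theta$ is a Lipschitz function of $x$. Moreover, $\theta_j$ does not depend on $\ell_{j'}$ for $j'\neq j$.

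\smallskip
\emph{Step 4: the points $x$ form a set of Hausdorff dimension at most $\Lambda+e_k$.}
One leg ends at each entry point and one at each receiver, so there are $L+N$ legs. Of these, $m$ start at the root. For each of the $L$ exit points choose one \emph{leading} leg that starts there. At most one leg from a given exit point ends at a receiver, since every edge contains a window. If there is such a leg, we choose it. There remain $N-m$ \emph{side legs}, and all of them end at entry points.

A side leg has the same initial unit velocity as the leading leg from the same exit point. By \eqref{eq:fan}, its endpoint $y_j^-$ is a Lipschitz function of the ends of that leading leg, of its own length, and of $r(y_j^-)$. The last number is zero if $S_j=\p M$. So the $n_j$ coordinates of $y_j^-$ can be replaced by $n_j-(n-2)$ numbers. In total this saves $(N-m)(n-2)$ parameters.

At the root we save $m$ more parameters, at the cost of $\mu_k$ new ones. Suppose first that $k\ge1$. The root legs are geodesics, so their ends are $\exp_p(T_jv_j)$ with unit vectors $v_j$. In an orthonormal frame, the $m$ vectors $v_j$ lie on a common subset of the sphere, of dimension at most $n-2$, from our family with $\mu_k$ parameters. These $m$-tuples form a semialgebraic set of dimension at most $m(n-1)-m+\mu_k$, as claimed.

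Suppose next that $k=0$. In the original configuration, every $y$ with $d(p,y)\le d(p,q)/3$ satisfies
\[
d(q,y)+d(y,z_i)\ge d(p,q)+d(p,z_i)-2d(p,y)\ge d(q,z_i)+\tfrac13d(p,q).
\]
Hence, throughout $\mathcal N$, the distance $d_{g_\theta}(q,z_i)$ does not depend on the parameters $\theta_j$ of the root windows. It is Lipschitz in $q$ and in the other parameters. For each root window $j$ choose $i\in A_j$. The length of $\gamma_i$ is $d_{g_\theta}(q,z_i)+c$. It is also the sum of $\ell_j$, of the lengths of some legs, and of some $\ell_{j'}$ belonging to windows other than root windows. So the $m$ numbers $\ell_j$ of the root windows are Lipschitz functions of $(q,c)$ and of the other coordinates of $x$.

The substitution for a side leg uses only coordinates that are never eliminated, so all these savings add up. As $n\ge3$, the dimension is at most
\[
n+\Lambda+\mu_k-m-(N-m)(n-2)\le\Lambda+e_k.
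\]

\smallskip
\emph{Step 5: conclusion.}
Let $s_j$ be a smooth coordinate on $S_j$ that increases along window $j$. By moving the marked points we can give the $2L$ numbers $s=(s_j(y_j^\pm))_j$ any value in a fixed open box $B$. Therefore the Lipschitz image of the set in Step 4 under $x\mapsto(p,\theta,s)$ contains
\[
\{(p,\theta):p\in E(g_\theta),\ \theta\text{ small}\}\times B.
\]
This set thus has zero $\Hm^{\Lambda+\nu}$ measure. The pair $(\theta,s)$ ranges over an open subset of $\R^\Lambda$. By Eilenberg's inequality \cite[2.10.25]{Fe}, $\Hm^\nu(E(g_\theta))=0$ for almost every small $\theta$. This completes the proof of Proposition \ref{pr:generic}, and of Theorem \ref{th:finite}.
\end{proof}

\subsection{Necessity of the assumptions}

\begin{proposition}\label{pr:example}
In every dimension $n\ge2$ there are a compact manifold $M$, a non-empty open set $\Gamma\subset\p M$, and non-isometric metrics $g,\tilde g$ whose distance functions agree on $M\times\Gamma$. For $n=2$, $g$ can be any member of a non-empty open set of metrics.
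\end{proposition}
\begin{proof}
Use polar coordinates $(\rho,\varphi)$ in the plane. Let $M$ consist of the thin sector $1\le\rho\le1+\epsilon$, $|\varphi|\le2$, closed off smoothly by two small caps. Let $\Gamma$ lie in the cap at $\varphi=-2$, and let $g$ be close to the Euclidean metric.

Along a unit speed shortest path in the sector, $f=\rho^2-1$ satisfies $\ddot f=0$ almost everywhere on the inner arc, and $\ddot f\ge1$ almost everywhere off it. So $f$ is convex, with values in $[0,3\epsilon]$. Suppose that the path crosses the region $|\varphi|\le1$. If $f>0$ at $\varphi=0$, then $f>0$ on one half of the crossing, where $\ddot f\ge1$. This is impossible for small $\epsilon$. Hence the path goes through $x_0=(1,0)$. With $u=d(\cdot,x_0)$ we get
\[
d(p,z)=u(p)+d(x_0,z),\qquad\varphi(p)>1,\quad z\in\Gamma.
\]

A shortest path from $x_0$ into the sector follows the inner arc $\beta(s)$ and then a tangent geodesic. So $u=s+t$ in the coordinates $\exp(t\dot\beta(s))$, and $u$ is smooth on some interior disc $B\subset\{1<\varphi<2\}$. Take a non-zero $\chi\in C_c^\infty(B)$ with $\chi\ge0$, and put $\tilde g=g+\chi\,(g-du^2)$. No curve becomes shorter. The shortest paths to $\Gamma$ keep their lengths, because in $B$ they are gradient lines of $u$. The volume increases, so $\tilde g$ is not isometric to $g$. For $n\ge3$, take the Riemannian products with a flat torus $\mathbb T^{n-2}$, and the set $\Gamma\times\mathbb T^{n-2}$.
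\end{proof}

\end{document}
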